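\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\osc}{{\rm osc}}
\newcommand{\HG}{(\mathbb{G})}
\newcommand{\Hone}{(\mathbb{H}_1)}
\newcommand{\Htwo}{(\mathbb{H}_2)}

\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large On complete solutions of the Gaussian curvature\\[2mm]
equation in $\R^2$: symmetry and classification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the solutions of
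$$\Delta u+K(x)e^{2u}=0\quad{\rm in}\;\;\R^2$$
for which the metric $e^{2u}|dx|^2$ is complete. Let $K$ be radial and of arbitrary sign, with $K^-$ of at most polynomial growth in an $L^p$ sense. We prove that every complete solution with $\int K^+e^{2u}dx\le 2\pi$ is radial, and that the constant $2\pi$ is optimal. In particular, if $K$ does not change sign, all complete solutions are radial. No monotonicity of $K$ is required, and the total curvature may be infinite. For a class of nonradial $K\le0$ which allows any rate of decay, we find all complete solutions and show that they are determined by their total curvature. In this class, the layer structure of Cheng and Ni holds if and only if $|K|$ has no exponential moment, and for smooth $K$ we compute the dimension of the whole solution set.
\end{abstract}

\section{Introduction}
This paper deals with the equation
\begin{equation}\label{eq}
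\Delta u+K(x)e^{2u}=0\quad{\rm in}\;\;\R^2,
\end{equation}
where $K$ is locally bounded. Solutions are continuous and satisfy \eqref{eq} in the sense of distributions, so they belong to $W^{2,q}_{loc}$ for all $q<\infty$.

\medskip
Geometrically, \eqref{eq} says that $g_u=e^{2u}|dx|^2$ has Gaussian curvature $K$. We call $u$ {\it complete} if $g_u$ is complete, that is, if $\int_\Gamma e^u ds=\infty$ for every path $\Gamma$ tending to infinity. The total curvature is ${\mathcal C}(u)=\int_{\R^2}Ke^{2u}dx$, and we write $K^\pm=\max\{\pm K,0\}$.

\medskip
For $K\le0$, the subject started with the nonexistence theorems of Ahlfors \cite{Ah} and Sattinger \cite{S}, and with the existence theorem of Ni \cite{N}. Later results are expressed through
$$\alpha_p(K)=\sup\left\{\alpha\in\R:\int_{\R^2}|K(x)|^p(1+|x|)^{2\alpha p+2(p-1)}dx<\infty\right\},\qquad \sup\emptyset=-\infty,$$
defined by Cheng-Ni \cite{CN2} for $p=1$ and by Chen-Ye-Zhou \cite{CYZ} for $p>1$. Cheng-Lin \cite{CL} constructed a complete solution of total curvature $-2\pi\alpha$ for each $0<\alpha<\alpha_1(K)$. Its behavior at infinity was found in \cite{CYZ} under the growth condition
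$$\alpha_p(K)>-\infty\quad\mbox{for some } p>1. \leqno{\HG}$$
This condition means that $|K|^p(1+|x|)^{-N}$ is integrable for some $N$. As in \cite{CYZ}, $\Hone$ stands for $\HG$ together with $\alpha_1(K)>0$.

\begin{known}[{\cite[Theorem 1.1]{CYZ}}]\label{A}
Let $K\le0$, $K\not\equiv0$, satisfy $\Hone$, and let $0<\alpha<\alpha_1(K)$. Then \eqref{eq} has exactly one solution $u_\alpha$ equal to $\alpha\ln|x|+O(1)$ at infinity. It satisfies ${\mathcal C}(u_\alpha)=-2\pi\alpha$, and $u_\alpha-\alpha\ln|x|$ has a finite limit at infinity.
\end{known}

One would like to know what the other solutions are. When $|K|$ lies between two powers of $|x|$ at infinity, Cheng-Ni \cite{CN1,CN2} proved that the solution set has a {\it layer structure}: it is totally ordered, and consists of the $u_\alpha$ and a maximal solution. The classification was carried over to a wider class in \cite{CL}. On the other hand, if $K$ has compact support \cite{CN1} or decays fast enough \cite{CK}, there are also solutions asymptotic to nonconstant harmonic functions. This raises two questions. At which rate of decay does the layer structure break down? Beyond that rate, which solutions are complete?

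\medskip
A third question makes sense for any sign of $K$: must a metric with radial curvature be radial? It was studied systematically by Chanillo-Kiessling \cite{CK} for finite total curvature. For $K\le0$ they derive symmetry from a uniqueness theorem. When $K$ is positive somewhere, the usual tools need information on its profile. Moving planes \cite{GNN} apply to nonincreasing $K$, see \cite{ChLi,CK}, while the sphere covering inequality of Gui-Moradifam \cite{GM} applies when $\ln K$ is subharmonic. For recent work on power weights, see \cite{CLZ}.

\medskip
Our first result shows that for complete metrics no information on the profile is needed.

\begin{teo}\label{T1}
Let $K$ be radial and locally bounded, and let $u$ be a complete solution of \eqref{eq} with
\begin{equation}\label{2pi}
\int_{\R^2}K^+e^{2u}dx\le2\pi.
\end{equation}
Assume that $K^-$ satisfies $\HG$, or that $K^-e^{2u}\in L^1(\R^2)$. Then $u$ is radial.

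In particular, all complete solutions are radial if $K\ge0$, or if $K\le0$ satisfies $\HG$.
\end{teo}

\begin{remark}
The same proof gives the symmetry of solutions in a disc which are constant on the boundary and satisfy \eqref{2pi} there, for any bounded radial $K$; see Proposition \ref{local}. Theorem \ref{T1} also applies to the mean field equation
$$-\Delta v=\varrho\left(\frac{he^v}{\int_{\mathbb S^2}he^v}-\frac1{4\pi}\right)\quad\mbox{on }\mathbb S^2,$$
by setting $2u=v-\frac{\varrho}{4\pi}\ln(1+|x|^2)$ in stereographic coordinates. Thus, for $0<\varrho\le4\pi$ and any bounded, axially symmetric $h\ge0$, all bounded solutions are axially symmetric.
\end{remark}

We next turn to nonpositive curvatures without symmetry. Let $\ol f(r)$ denote the mean value of $f$ on the circle $|x|=r$. We assume that, for some $A\ge3$,
$$|K(x)|\ge|x|^{-A}\min\big\{1,\ol{|K|}(|x|)\big\}^A\quad\mbox{for a.e. }|x|\ge A. \leqno{\Htwo}$$
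This puts no restriction on the rate of decay. It holds if $K$ is comparable to a radial function up to powers of $|x|$. It also holds if, for large $|x|$, either $|K|\ge|x|^{-\ell}$ or $e^{-b|x|^\sigma}\le|K|\le e^{-a|x|^\sigma}$, with $\ell,a,b,\sigma>0$.

\begin{teo}\label{T2}
Let $K\le0$, $K\not\equiv0$, satisfy $\HG$ and $\Htwo$. Then \eqref{eq} has a solution if and only if $\alpha_1:=\alpha_1(K)\in(0,\infty]$. In that case:
\begin{enumerate}
\item[(i)] If $K$ has compact support, the complete solutions are exactly the $u_\alpha$, $0<\alpha<\infty$.
\item[(ii)] Otherwise, $u_\alpha$ increases as $\alpha\to\alpha_1$ to a solution $u_{\alpha_1}$ which lies above every solution. The complete solutions are exactly the $u_\alpha$, $0<\alpha\le\alpha_1$.
\end{enumerate}
In particular, a complete solution is determined by its total curvature, finite or not.
\end{teo}

For finite total curvature this is essentially contained in \cite{CL}. The main point is that there is at most one complete solution with ${\mathcal C}(u)=-\infty$. The remaining solutions are governed by
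$$d(K)=\sup\left\{j\in\{0,1,2,\dots\}:\int_{\R^2}|K(x)|e^{\e|x|^j}dx<\infty\ \mbox{ for some }\e>0\right\}.$$
Let ${\mathcal S}$ be the set of all solutions of \eqref{eq}, with the topology of locally uniform convergence.

\begin{teo}\label{T3}
Let $K\le0$, $K\not\equiv0$, satisfy $\Hone$ and $\Htwo$, and let $d=d(K)$.
\begin{enumerate}
\item[(i)] The following are equivalent: ${\mathcal S}$ is totally ordered; every solution is complete; $d=0$. For radial $K$, they are also equivalent to the radial symmetry of all solutions.
\item[(ii)] Assume that $K$ is smooth near some point. Then ${\mathcal S}$ has topological dimension $2d+1$. If $d<\infty$, it is homeomorphic to a closed subset of $\R^{2d+1}$ with nonempty interior.
\end{enumerate}
\end{teo}

For instance, if $K$ is smooth and $e^{-b|x|^\sigma}\le-K\le e^{-a|x|^\sigma}$ at infinity, the dimension is $2\lfloor\sigma\rfloor+1$, and the layer structure holds exactly when $\sigma<1$. The sufficiency of $d=0$ in (i) overlaps with the classifications in \cite{CN1,CN2,CL}. We know of no earlier necessary and sufficient condition.

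\medskip
To prove Theorem \ref{T1}, we test the equation with $\Lambda u$, where $\Lambda=|\partial_\theta|$ is the half-Laplacian in the angular variable. Since $K$ is constant on circles, no derivative of $K$ appears. The negative curvature gives a term of the good sign, and the positive curvature is controlled by a sharp inequality of G\'erard-Grellier \cite{GG}. This argument needs large circles on which $u$ is almost constant. When the total curvature is infinite, we find them by applying the classification behind Theorem \ref{T2} to an auxiliary nonradial curvature. That classification uses a convexity argument borrowed from the work of Marcus-V\'eron \cite{MV} on boundary blow-up. Completeness is exploited in the manner of Huber \cite{Hu}.

\medskip
Our last result shows that the constant $2\pi$ is optimal, and that neither $\HG$ nor $\Htwo$ can be removed.

\begin{teo}\label{T4}
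\begin{enumerate}
\item[(i)] For every $\e>0$, there are a radial $K\in C_c^\infty(\R^2)$ and a bounded, hence complete, nonradial solution with $\int_{\R^2}K^+e^{2u}dx<2\pi+\e$.
\item[(ii)] There is a smooth radial $K\le0$ for which \eqref{eq} has a complete nonradial solution.
\item[(iii)] There is a bounded $K\le0$ satisfying $\Hone$ for which \eqref{eq} has a continuum of complete solutions with infinite total curvature.
\end{enumerate}
\end{teo}

Section 2 collects some facts on subharmonic functions and the inequality on the circle. Section 3 proves Theorem \ref{T1} for finite total curvature. In Section 4 we prove Theorem \ref{T2} and finish the proof of Theorem \ref{T1}. Sections 5 and 6 contain the proofs of Theorems \ref{T3} and \ref{T4}. Throughout, $C$ is a positive constant which may vary, $B_r=\{|x|<r\}$, and
$$\jx=2+|x|,\qquad M_f(r)=\max_{|x|=r}f,\qquad \osc_rf=\max_{|x|=r}f-\min_{|x|=r}f.$$

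\section{Preliminaries}
We use two classical theorems on subharmonic functions. The first refines a result of Huber \cite{Hu}, and the second is a form of the Denjoy-Carleman-Ahlfors theorem.

\begin{known}[{Lewis-Rossi-Weitsman \cite[Theorem 1]{LRW}}]\label{B}
Let $v$ be subharmonic in $\R^2$ with $M_v(r)/\ln r\to\infty$. Then there is a path $\Gamma$ tending to infinity along which $v(x)/\ln|x|\to\infty$, and such that $\int_\Gamma e^{-\lambda v}ds<\infty$ for every $\lambda>0$.
\end{known}

\begin{known}[{Heins \cite{He}; see also \cite[Chapter 8]{Ha}}]\label{C}
Let $v_1,\dots,v_N$, $N\ge2$, be nonconstant, nonnegative, continuous subharmonic functions in $\R^2$ with $v_iv_j\equiv0$ for $i\ne j$. Then
$$\liminf_{r\to\infty}r^{-N/2}M_{v_1+\dots+v_N}(r)>0.$$
\end{known}

Let $v$ be continuous and subharmonic in $\R^2$. Both $\ol v$ and $M_v$ are nondecreasing convex functions of $\ln r$. Hence either $M_v(r)/\ln r\to\infty$, or $v\le C\ln\jx$. By Jensen's formula,
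$$\gamma(v):=\frac1{2\pi}\int_{\R^2}\Delta v=\lim_{r\to\infty}\frac{\ol v(r)}{\ln r}\in[0,\infty].$$
We call $v$ {\it logarithmic} if $\ol{v^+}(r)=O(\ln r)$ as $r\to\infty$. Since $\ol{v^+}=\ol v+\ol{v^-}$, this is equivalent to $\gamma(v)<\infty$ together with $\ol{v^-}(r)=O(\ln r)$. For a finite measure $\mu\ge0$, set
$$P[\mu](x)=\frac1{2\pi}\int_{\R^2}\ln\frac{|x-y|}{1+|y|}\,d\mu(y).$$
Then $\Delta P[\mu]=\mu$ and $P[\mu]\le C\ln\jx$, so that $\ol{|P[\mu]|}(r)=O(\ln r)$. We also need the kernel
\begin{equation}\label{omega}
\omega(r,y)=\frac1{2\pi}\ln\frac{r+|y|}{\big|r-|y|\big|},\qquad\mbox{which satisfies }\ \int_0^\infty\omega(r,y)\frac{dr}r\le C
\end{equation}
with $C$ independent of $y$, by scaling.

\begin{lemma}\label{log}
If $v$ is logarithmic, then
$$\int_0^\infty\osc_rv\,\frac{dr}r<\infty\qquad\mbox{and}\qquad\sup_{r>0}\,\ol{e^{q|v-\ol v|}}(r)<\infty\quad\mbox{for all }q>0.$$
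\end{lemma}

\noindent{\bf Proof.} Let $\mu=\Delta v$. The harmonic function $h=v-P[\mu]$ satisfies $\ol{|h|}(r)=O(\ln r)$, so it is constant. Therefore
$$v(x)-\ol v(|x|)=\frac1{2\pi}\int_{\R^2}L(x,y)\,d\mu(y),\qquad L(x,y)=\ln\frac{|x-y|}{\max\{|x|,|y|\}}.$$
This gives $\osc_rv\le\int\omega(r,y)d\mu(y)$, and the first assertion follows from \eqref{omega}.

Let $|x|=r$ and $E_r=B_{2r}\setminus B_{r/2}$. We have $|L(x,y)|\le\ln2$ for $y\notin E_r$, and $q\mu(E_r)\le\pi$ for large $r$. If $\mu(E_r)=0$, then $|v-\ol v|\le C$ on the circle. Otherwise Jensen's inequality gives
$$e^{q|v(x)-\ol v(r)|}\le\frac C{\mu(E_r)}\int_{E_r}e^{|L(x,y)|/2}d\mu(y).$$
If $\theta$ is the angle between $x$ and $y$, then $|\sin(\theta/2)|\le e^{L}\le2$. So the mean of $e^{|L|/2}$ over $|x|=r$ is bounded uniformly in $y$ and $r$. For bounded $r$, the assertion follows from continuity. \hfill$\Box$

\medskip
The next lemma turns completeness into a lower bound. Here $K$ may change sign.

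\begin{lemma}\label{lower}
Let $u$ be a complete solution of \eqref{eq}. If $K^-$ satisfies $\HG$, or if $K^-e^{2u}\in L^1(\R^2)$, then
\begin{equation}\label{tame}
\ol{u^-}(r)=O(\ln r)\quad\mbox{as }r\to\infty.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Assume first that $K^-$ satisfies $\HG$. Fix $N>0$ so large that $f=K^-\jx^{-2N}$ satisfies $f\in L^p$ and $f\ln\jx\in L^1$. Then $Q=\frac1{2\pi}\ln|\cdot|*f$ is continuous, and $|Q|\le N'\ln\jx$ for some $N'>0$. For $|x|\ge1$, put
$$v=Q-u-(N+N')\ln|x|-C_0.$$
Choose $C_0$ so large that $v<0$ on $\partial B_1$ and $v\le-u-N\ln\jx$ for $|x|\ge1$. Where $v>0$ we have $e^{2u}\le\jx^{-2N}$, hence $\Delta v\ge f-K^-e^{2u}\ge0$. Thus $v^+$, extended by zero to $B_1$, is subharmonic in $\R^2$.

Suppose that $M_{v^+}(r)/\ln r\to\infty$. On a tail of the path given by Theorem \ref{B} we have $v>0$ and $e^u\le e^{-v^+}$, which contradicts completeness. So $v^+\le C\ln\jx$, and therefore $u\ge-C\ln\jx$.

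Assume now that $K^-e^{2u}\in L^1$, and let $Q=P[K^-e^{2u}]$. Then $v=Q-u$ is subharmonic. If $M_v(r)/\ln r\to\infty$, then $u=Q-v\le-v/2$ on a tail of the path given by Theorem \ref{B}, which is again impossible. Hence $u^-\le|Q|+C\ln\jx$, and \eqref{tame} follows. \hfill$\Box$

\medskip
For $K\le0$, a subsolution is a continuous function with $\Delta v+Ke^{2v}\ge0$ in the sense of distributions. Supersolutions satisfy the reverse inequality. As usual, there is a solution between any subsolution and any larger supersolution.

\begin{lemma}\label{comp}
Let $K\le0$, $K\not\equiv0$. Let $v$ be a subsolution and $w$ a supersolution of \eqref{eq} with
$$\ol{v^+}(r)+\ol{w^-}(r)=O(\ln r)\qquad\mbox{and}\qquad\liminf_{r\to\infty}\frac{\ol w(r)-\ol v(r)}{\ln r}\ge0.$$
Then $v\le w$ in $\R^2$.
\end{lemma}

\noindent{\bf Proof.} The function $\psi=(v-w)^+$ is subharmonic and logarithmic. Suppose that $\gamma=\gamma(\psi)>0$. By Lemma \ref{log}, $\psi\ge\frac\gamma2\ln r_j$ on a sequence of circles $|x|=r_j\to\infty$. Then $\ol v(r_j)-\ol w(r_j)\ge\frac\gamma2\ln r_j$, contrary to the hypothesis. So $\psi$ is harmonic and nonnegative, hence constant. If this constant were positive, we would get $0=\Delta(v-w)\ge|K|(e^{2v}-e^{2w})$, and $K$ would vanish. \hfill$\Box$

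\medskip
Finally, let $\T=\R/2\pi\mathbb Z$, and denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar product and the norm of $L^2(\T,\frac{d\theta}{2\pi})$. Let $\Lambda e^{in\theta}=|n|e^{in\theta}$, so that $\|\Lambda f\|=\|f'\|$. For real $f$, put
$$\rho[f]=\frac{e^{2f}}{(e^{2f},1)}.$$
The following lemma is the sharp $L^4$ inequality of G\'erard-Grellier \cite{GG}, written for an outer function. Its last assertion is equivalent to an inequality of Exner-Harrell-Loss \cite{EHL}. We include the short proof.

\begin{lemma}\label{circle}
For every real $f\in H^1(\T)$, we have $\|\rho[f]-1\|^2\le2(\rho[f],\Lambda f)$. Consequently,
$$(\rho[f],\Lambda f)\ge0\qquad\mbox{and}\qquad\|\rho[f]-1\|\le2\|f'\|.$$
\end{lemma}

\noindent{\bf Proof.} By density, and after adding a constant, we may assume that $f$ is a trigonometric polynomial with $(e^{2f},1)=1$. Let $F$ be a holomorphic polynomial with ${\rm Re}\,F=f$ on the unit circle, and let $g=e^F=\sum_{n\ge0}g_nz^n$. On the circle, $\rho:=\rho[f]=|g|^2$ and $\partial_r|g|^2=2\rho\Lambda f$. Hence
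$$\sum_n|g_n|^2=1,\qquad(\rho,\Lambda f)=\sum_nn|g_n|^2.$$
By the Cauchy-Schwarz inequality,
$$\|\rho\|^2=\|g^2\|^2=\sum_{n\ge0}\Big|\sum_{i+j=n}g_ig_j\Big|^2\le\sum_{i,j\ge0}(i+j+1)|g_i|^2|g_j|^2=1+2(\rho,\Lambda f).$$
It remains to note that $\|\rho\|^2-1=\|\rho-1\|^2$ and $(\rho,\Lambda f)=(\rho-1,\Lambda f)\le\|\rho-1\|\,\|f'\|$. \hfill$\Box$

\section{Proof of Theorem \ref{T1} for finite total curvature}
The core of the proof is the following estimate, whose constants do not depend on the radius or on the negative part of $K$.

\begin{proposition}\label{local}
Let $\beta>0$ and $0<\lambda<1$. There are $\e_0,C_0>0$, depending only on $\beta$ and $\lambda$, with the following property. Let $K\in L^\infty(B_R)$ be radial, and let $u\in C(\ol B_R)$ solve $\Delta u+Ke^{2u}=0$ in $B_R$. Assume that
\begin{equation}\label{small}
\frac1{2\pi}\int_{B_R}K^+e^{2u}dy\le\beta,\qquad\sup_{r>0}\frac1{2\pi}\int_{B_R}\min\Big\{\frac r{|y|},\frac{|y|}r\Big\}K^+e^{2u}dy\le\lambda.
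\end{equation}
If $\osc_Ru\le\e_0$, then $\osc_ru\le C_0\,\osc_Ru$ for all $r\in(0,R)$.
\end{proposition}

\noindent{\bf Proof.} Let $\e=\osc_Ru$. The problem
$$-\Delta v+K^-e^{2v}=K^+e^{2u}\ \mbox{ in }B_R,\qquad v=\ol u(R)\ \mbox{ on }\partial B_R$$
has the subsolution $u-\e$ and the supersolution $u+\e$. So it has a solution $v$ with $|v-u|\le\e$. Moreover $v\in W^{2,q}(B_R)$ for all $q<\infty$, and in particular $v\in C^1(\ol B_R)$.

Write $x=e^{t+i\theta}$ with $t\le T=\ln R$, and regard $u(t)$, $v(t)$ as functions on $\T$. As $K$ is radial,
\begin{equation}\label{cyl}
-v_{tt}-v_{\theta\theta}=m(t)\rho[u(t)]-\widetilde m(t)\rho[v(t)]=:F,
\end{equation}
where
$$m(t)=e^{2t}\,\ol{K^+e^{2u}}(e^t)\ge0,\qquad\widetilde m(t)=e^{2t}\,\ol{K^-e^{2v}}(e^t)\ge0.$$
Extend $m$ by zero for $t>T$. Then \eqref{small} reads
$$\int_\R m\,dt\le\beta,\qquad\sup_t\int_\R e^{-|t-s|}m(s)\,ds\le\lambda.$$
Let $v_n(t)$ and $F_n(t)$ be the Fourier coefficients in $\theta$. Define $X,Y,D\ge0$ by
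$$X^2=\int_{-\infty}^Tm\,\|\rho[u]-1\|^2dt,\qquad Y^2=4\int_{-\infty}^Tm\,\|v_\theta\|^2dt,$$
$$D=\sum_{n\ne0}|n|\int_{-\infty}^T\big(|v_n'|^2+n^2|v_n|^2\big)dt.$$
Clearly $X$ and $Y$ are finite. We prove three inequalities between these quantities.

\medskip
For $n\ne0$ we have $-v_n''+n^2v_n=F_n$, $v_n(T)=0$ and $|v_n|+|v_n'|\le Ce^t$. Multiply the equation by $|n|$ times the complex conjugate of $v_n$, integrate, and sum over $n$. The series converges absolutely, since $\sum|n||v_n||F_n|\le\|v_\theta\|\|F\|\le Ce^{3t}$. We get $D=\int(F,\Lambda v)dt$. By Lemma \ref{circle}, $(\rho[v],\Lambda v)\ge0$. Therefore
\begin{equation}\label{i1}
D\le\int_{-\infty}^Tm\,(\rho[u]-1,\Lambda v)\,dt\le\tfrac12XY.
\end{equation}

Next, the inverse of $H_n=-\partial_t^2+n^2$ on $L^2(\R)$ has the kernel $\frac1{2|n|}e^{-|n||t-s|}\le\frac1{2|n|}e^{-|t-s|}$. By Schur's test, the operator $m^{1/2}H_n^{-1}m^{1/2}$ has norm at most $\lambda/(2|n|)$. This norm is the square of the norm of $m^{1/2}H_n^{-1/2}$, so
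$$2|n|\int_\R m|f|^2dt\le\lambda\int_\R\big(|f'|^2+n^2|f|^2\big)dt\quad\mbox{for all }f\in H^1(\R).$$
Apply this to $v_n$, extended by zero, multiply by $|n|$ and sum. The result is
\begin{equation}\label{i2}
\tfrac12Y^2\le\lambda D.
\end{equation}

Finally, $|u-v|\le\e$ implies $|\rho[u]-\rho[v]|\le(e^{4\e}-1)\rho[v]$. Using Lemma \ref{circle} once more,
$$\|\rho[u]-1\|\le e^{4\e}\|\rho[v]-1\|+e^{4\e}-1\le2e^{4\e}\|v_\theta\|+e^{4\e}-1,$$
and so
\begin{equation}\label{i3}
X\le e^{4\e}Y+(e^{4\e}-1)\sqrt\beta.
\end{equation}

By \eqref{i1} and \eqref{i2}, $Y\le\lambda X$. Fix $\e_0$ with $\lambda e^{4\e_0}<1$. For $\e\le\e_0$, \eqref{i3} gives $X\le C\e$, and then \eqref{i1} gives $D\le C\e^2$, with $C=C(\beta,\lambda)$. Since $2|n||f(t)|^2\le\int_\R(|f'|^2+n^2|f|^2)$ for $f\in H^1(\R)$, we have $2\|v_\theta(t)\|^2\le D$ for every $t$. Hence $\osc_rv\le C\e$, and $\osc_ru\le(C+2)\e$. \hfill$\Box$

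\begin{lemma}\label{reduce}
Let $K$ be radial, and let $u$ be a solution of \eqref{eq} satisfying \eqref{2pi} and
\begin{equation}\label{osc}
\liminf_{R\to\infty}\osc_Ru=0.
\end{equation}
Then $u$ is radial.
\end{lemma}

\noindent{\bf Proof.} The function
$$r\mapsto\frac1{2\pi}\int_{\R^2}\min\Big\{\frac r{|y|},\frac{|y|}r\Big\}K^+e^{2u}dy$$
is continuous on $(0,\infty)$ and tends to zero at both ends. By \eqref{2pi} it is less than $1$ at each point, because circles have measure zero. So \eqref{small} holds for all $R$, with $\beta=1$ and a fixed $\lambda<1$. Apply Proposition \ref{local} along a sequence given by \eqref{osc}. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T1} when $K^-e^{2u}\in L^1$.} Put
\begin{equation}\label{Pw}
P=P[K^+e^{2u}],\qquad w=u+P.
\end{equation}
Then $P$ is logarithmic, $\Delta w=K^-e^{2u}$, and $\ol{w^-}(r)=O(\ln r)$ by Lemma \ref{lower}. As $\gamma(w)<\infty$, $w$ is logarithmic too. Lemma \ref{log} gives $\int_0^\infty\osc_ru\,\frac{dr}r<\infty$. Thus \eqref{osc} holds, and $u$ is radial.

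If $K\ge0$, then \eqref{2pi} holds for every complete solution. This is the Cohn-Vossen inequality, which in our setting can be seen as follows. By Lemma \ref{lower}, $-u$ is logarithmic. By Lemma \ref{log}, $\ol{e^u}(r)\le Cr^{-\gamma+o(1)}$, where $2\pi\gamma={\mathcal C}(u)$. If $\gamma>1$, almost every ray from the origin would have finite length. \hfill$\Box$

\section{Proof of Theorem \ref{T2} and end of the proof of Theorem \ref{T1}}
In the first two subsections, $K=-k\le0$ is nontrivial and satisfies $\HG$ and $\Htwo$. We fix $p$ as in $\HG$ and set $q=\frac{1+p}2>1$. For any real function $f$,
\begin{equation}\label{young}
(ke^{2f})^q=(k^p)^{1/2}(ke^{4qf})^{1/2}\le k^p+ke^{4qf}.
\end{equation}
Every solution $u$ is subharmonic, and ${\mathcal C}(u)=-2\pi\gamma(u)<0$.

\subsection{Growth of an arbitrary solution.}

\begin{lemma}\label{slow}
If $u$ is a logarithmic solution, then $\gamma(u)\le\alpha_1(K)$.
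\end{lemma}

\noindent{\bf Proof.} Let $0<\alpha<\gamma(u)$ and $E=\{|x|>1:u(x)<\alpha\ln|x|\}$. By Lemma \ref{log} and Chebyshev's inequality, $\int_E|x|^Ndx<\infty$ for every $N$. H\"older's inequality and $\HG$ then give $\int_Ek|x|^{2\alpha}dx<\infty$. On the rest of $\{|x|>1\}$ we have $k|x|^{2\alpha}\le ke^{2u}$, which is integrable. \hfill$\Box$

\medskip
For solutions of faster growth we study the maximum on circles. Let
$$\kappa(t)=e^{(2-A)t}\min\{1,\ol k(e^t)\}^A\ \mbox{ for }t>\ln A,\qquad\kappa(t)=0\ \mbox{ otherwise}.$$
Let $u$ be any solution and $\phi(t)=M_u(e^t)$. By $\Htwo$, each rotation $v$ of $u$ satisfies $\Delta v\ge|x|^{-2}\kappa(\ln|x|)e^{2v}$. This inequality is preserved by finite maxima and by locally uniform limits, so it holds for $M_u(|x|)$. Thus the convex nondecreasing function $\phi$ satisfies
\begin{equation}\label{ode}
\phi''\ge\kappa e^{2\phi}
\end{equation}
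as a measure, and hence also almost everywhere. Let $\tau$ be such that the right derivative $\phi'(\tau)$ is positive; this is so for all large $\tau$. For a.e. $t>\tau$,
$$(\kappa e^\phi)^{1/3}\le(\phi''e^{-\phi})^{1/3}=\Big(\frac{\phi''}{\phi'^2}\Big)^{1/3}\big(\phi'e^{-\phi/2}\big)^{2/3}.$$
Since $-1/\phi'$ is negative and nondecreasing, $\int_\tau^\infty\phi''\phi'^{-2}dt\le1/\phi'(\tau)$. H\"older's inequality yields
\begin{equation}\label{KO}
\left(\int_\tau^\infty(\kappa e^\phi)^{1/3}dt\right)^3\le\frac{4e^{-\phi(\tau)}}{\phi'(\tau)}.
\end{equation}

\begin{lemma}\label{fast}
Let $u$ be a solution which is not logarithmic. Then there is $\delta>0$ such that $K_\delta=Ke^{2\delta M_u(|x|)}$ satisfies $\HG$ and $\alpha_1(K_\delta)=\infty$. In particular, $\alpha_1(K)=\infty$.
\end{lemma}

\noindent{\bf Proof.} Write $M=M_u$, so that $M(r)/\ln r\to\infty$. By \eqref{KO}, $\HG$ and Jensen's inequality, there is $N>1$ such that
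$$\int_1^\infty\Big(\min\{1,\ol k\}^{A/3}e^{M/3}+\ol k^{\,p}\Big)r^{-N}dr<\infty.$$
Let $\e=\min\{\frac1A,\frac{p-1}{3p}\}$, and let $r$ be so large that $M\ge0$. If $\ol k\le1$, then
$$\ol ke^{\e M}\le\big(\ol k^{\,A/3}e^{M/3}\big)^{3/A}\le1+\ol k^{\,A/3}e^{M/3}.$$
If $\ol k>1$, then $\ol ke^{\e M}\le\ol k^{\,p}+e^{M/3}$ by Young's inequality. It follows that
$$\int_{\R^2}k\,e^{\e M(|x|)}\jx^{-N-1}dx<\infty.$$
Take $\delta=\e/(4q)$. Then $K_\delta$ satisfies $\HG$ by \eqref{young}. Since $2\delta<\e$ and $M(r)/\ln r\to\infty$, we also get $\alpha_1(K_\delta)=\infty$. \hfill$\Box$

\subsection{Classification of complete solutions.}
By Lemmas \ref{slow} and \ref{fast}, the existence of a solution implies $\alpha_1>0$. The converse is Theorem \ref{A}. From now on $\alpha_1>0$. By Lemma \ref{comp}, $u_\alpha$ is nondecreasing in $\alpha$.

Suppose that $K$ does not have compact support. Then the support of $\kappa$ is unbounded. Fix $\alpha_0\in(0,\alpha_1)$, and let $\phi_\alpha(t)=M_{u_\alpha}(e^t)$. For $\alpha\ge\alpha_0$ and large $\tau$, \eqref{ode} gives
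$$\phi_\alpha'(\tau)\ge\int_{-\infty}^\tau\kappa e^{2\phi_{\alpha_0}}dt>0,\qquad\mbox{while}\qquad\int_\tau^\infty(\kappa e^{\phi_\alpha})^{1/3}dt\ge\int_\tau^\infty(\kappa e^{\phi_{\alpha_0}})^{1/3}dt>0.$$
So \eqref{KO} bounds $\phi_\alpha(\tau)$ from above, uniformly in $\alpha$. By elliptic estimates, $u_\alpha$ converges locally uniformly, as $\alpha\to\alpha_1$, to a solution $U=u_{\alpha_1}$. By monotone convergence, $\gamma(U)=\alpha_1$.

All the $u_\alpha$, including $U$, are bounded below, hence complete. In view of Lemma \ref{lower}, Theorem \ref{T2} follows from the next statement.

\begin{proposition}\label{class}
If $K$ does not have compact support, every solution $u$ satisfies $u\le U$. In all cases, a solution $u$ satisfying \eqref{tame} has $\gamma:=\gamma(u)\le\alpha_1$ and coincides with $u_\gamma$.
\end{proposition}

\noindent{\bf Proof.} We start with the first assertion. If $u$ is logarithmic, it follows from Lemmas \ref{slow} and \ref{comp}. Otherwise, take $\delta$ from Lemma \ref{fast}, and note that $\gamma(U)=\infty$. Write $M=M_u(|x|)$. Theorem \ref{A}, applied to $K_\delta$, gives a function $\psi$ with
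$$\Delta\psi=ke^{2\delta M+2\psi}\ \mbox{ in }\R^2,\qquad\psi=\ln|x|+O(1)\ \mbox{ at infinity}.$$
Let $M_j$ be equal to $M$ for $|x|\le j$, and be continued for $|x|>j$ along a tangent line in the variable $\ln|x|$. Then $M_j$ is subharmonic and $M_j\le M$. So $\psi+\delta M_j$ is a logarithmic subsolution of \eqref{eq}, and Lemma \ref{comp} gives $\psi+\delta M_j\le U$. Since $\psi$ is bounded below, letting $j\to\infty$ we obtain
$$\delta u\le\delta M\le U+C\quad\mbox{in }\R^2.$$
Consider now $W=(1+\delta)U-\delta u$. By convexity, $(1+\delta)e^{2U}\le e^{2W}+\delta e^{2u}$, so $W$ is a supersolution. Moreover $W\ge\delta U-C$, so $W$ is bounded below and $\ol W(r)/\ln r\to\infty$. Lemma \ref{comp} gives $u_\alpha\le W$ for all finite $\alpha$. Hence $U\le W$, which means $u\le U$.

Let now $u$ satisfy \eqref{tame}. If $\gamma<\infty$, then $u$ is logarithmic, and $\gamma\le\alpha_1$ by Lemma \ref{slow}. Thus $u_\gamma$ is defined and logarithmic. Lemma \ref{comp}, used in both directions, gives $u=u_\gamma$. If $\gamma=\infty$, then $K$ does not have compact support, and Lemma \ref{comp} gives $u_\alpha\le u$ for all $\alpha<\alpha_1$. So $U\le u$, and $u=U$ by the first assertion. \hfill$\Box$

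\subsection{Symmetry for infinite total curvature.}
We return to Theorem \ref{T1}, where $K$ is radial and may change sign. It remains to treat the case where $K^-$ satisfies $\HG$ and $\int K^-e^{2u}dx=\infty$. By Lemma \ref{reduce}, it is enough to prove \eqref{osc}.

Define $P$ and $w$ by \eqref{Pw}. Then $\ol{w^-}(r)=O(\ln r)$ by Lemma \ref{lower}, $\gamma(w)=\infty$, and
$$\Delta w=\widetilde k\,e^{2w},\qquad\mbox{where }\ \widetilde k=K^-e^{-2P}.$$
We have $P\le C\ln\jx$ and $\ol P\ge P(0)$. By Lemma \ref{log}, $\ol{e^{-sP}}$ is bounded for each $s>0$. As $K^-$ is radial,
$$\ol{\widetilde k^p}\le C(K^-)^p,\qquad\ol{\widetilde k}\le CK^-\le C\jx^{C}\,\widetilde k.$$
So the curvature $-\widetilde k$ satisfies $\HG$ and $\Htwo$. By Proposition \ref{class}, $w$ is the limit, as $\alpha\to\infty$, of the solutions $w_\alpha$ which Theorem \ref{A} provides for this curvature.

The functions $v_\alpha=w_\alpha-P$ converge to $u$ and solve
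$$-\Delta v_\alpha+K^-e^{2v_\alpha}=f,\qquad f:=K^+e^{2u}\in L^1(\R^2).$$
Since $w_\alpha-\alpha\ln|x|$ has a limit at infinity and $P$ is logarithmic, $\liminf_{R\to\infty}\osc_Rv_\alpha=0$.

Let $H$ be a half-plane with $0\in\partial H$, and let $x^*$ be the reflection of $x$ in $\partial H$. The function $\zeta(x)=v_\alpha(x)-v_\alpha(x^*)$ vanishes on $\partial H$. As $K^-$ is radial and $f\ge0$, it satisfies $-\Delta\zeta\le f$ where $\zeta>0$. By the maximum principle, for $x\in H\cap B_R$,
$$\zeta(x)\le\osc_Rv_\alpha+\frac1{2\pi}\int_{H\cap B_R}\ln\frac{|x-y^*|}{|x-y|}f(y)\,dy\le\osc_Rv_\alpha+\int_{\R^2}\omega(|x|,y)f(y)\,dy.$$
Any two points of a circle $|x|=r$ are exchanged by such a reflection. Letting first $R\to\infty$ along a suitable sequence, and then $\alpha\to\infty$, we find
$$\osc_ru\le\int_{\R^2}\omega(r,y)f(y)\,dy\quad\mbox{for all }r>0.$$
By \eqref{omega}, $\int_0^\infty\osc_ru\,\frac{dr}r<\infty$. This proves \eqref{osc}, and with it Theorem \ref{T1}. \hfill$\Box$

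\section{Proof of Theorem \ref{T3}}
Here $K=-k\le0$ is nontrivial and satisfies $\Hone$ and $\Htwo$.

\subsection{A family with $2j+1$ parameters.}
Let $j$ be an integer with $1\le j\le d$. The real harmonic polynomials $h$ of degree at most $j$ with $h(0)=0$ form a space of dimension $2j$. If $h$ lies in a small ball about the origin of this space, then $Ke^{2h}$ satisfies $\HG$ by \eqref{young}, and $\alpha_1(Ke^{2h})=\infty$. As in \cite{CN1,CK}, we absorb $h$ into the curvature. Theorem \ref{A}, applied to $Ke^{2h}$, then gives distinct solutions of \eqref{eq} with
$$u_{\alpha,h}=h+\alpha\ln|x|+O(1)\quad\mbox{at infinity},\qquad0<\alpha<\alpha_1.$$
For $j=0$ we just take $h=0$ and $u_{\alpha,0}=u_\alpha$.

For each $x$, the map $(\alpha,h)\mapsto u_{\alpha,h}(x)$ is concave. Indeed, a convex combination of two of these solutions is a subsolution. It differs by a bounded function from $u_{\alpha,h}$, where $(\alpha,h)$ is the corresponding combination of the parameters. After subtracting $h$, we can apply Lemma \ref{comp} with the curvature $Ke^{2h}$.

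By concavity, these maps are locally bounded, hence locally Lipschitz, uniformly for $x$ in a compact set. So $(\alpha,h)\mapsto u_{\alpha,h}$ is continuous and injective. Therefore ${\mathcal S}$ contains a homeomorphic copy of a cube of dimension $2j+1$, for every integer $0\le j\le d$. This proves (ii) when $d=\infty$.

If $d\ge1$, take $h\ne0$ linear. Then $u_{\alpha,h}$ is not complete, not radial, and not comparable with $u_\alpha$. So each of the other properties in (i) implies $d=0$.

\subsection{Nodal domains of a difference of solutions.}
Assume that $d<\infty$. Then $K$ does not have compact support, and the maximal solution $U$ exists. We claim that
\begin{equation}\label{order}
\liminf_{r\to\infty}r^{-d-1}M_U(r)=0.
\end{equation}
Otherwise $M_U(r)\ge cr^{d+1}$ for large $r$, with $c>0$. Then $U$ is not logarithmic, because $M_U(r)\le3\,\ol{U^+}(2r)$. Lemma \ref{fast} gives $\int ke^{2\delta c|x|^{d+1}}dx<\infty$, against the definition of $d$.

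Let $u\ne v$ be two solutions and $\psi=u-v$. Then $\Delta\psi=V\psi$ with $0\le V\in L^\infty_{loc}$. Hence $|\psi|$ is subharmonic, and so is $|\psi|\chi_\Omega$ for each component $\Omega$ of $\{\psi\ne0\}$. As $|\psi|\le(U-u)+(U-v)$,
$$M_{|\psi|}(r/2)\le3\,\ol{|\psi|}(r)\le3\big(2M_U(r)-u(0)-v(0)\big).$$
By \eqref{order} and Theorem \ref{C},
\begin{equation}\label{nodal}
\{u\ne v\}\ \mbox{ has at most $2d+1$ components.}
\end{equation}

If $d=0$, this says that any two solutions are ordered. A solution $u$ cannot lie below all the $u_\alpha$, since $\gamma(u)>0$. So it lies above one of them, and it is complete. If $K$ is radial, then $u$ is radial by Theorem \ref{T1}. This proves (i).

\medskip
Suppose now that $K$ is smooth near $x_0$. Identify $\R^2$ with $\mathbb C$ and define
$$J:{\mathcal S}\to\R\times\mathbb C^d,\qquad J(u)=\big(u(x_0),\partial_zu(x_0),\dots,\partial_z^du(x_0)\big).$$
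This map is continuous by elliptic estimates. It is also proper. Indeed, $u\le U$ bounds $u$ from above and $\Delta u$ on compact sets, so by Harnack's inequality the sets $\{u\in{\mathcal S}:u(x_0)\ge-C\}$ are compact.

We show that $J$ is injective. Suppose that $J(u)=J(v)$ and $\psi=u-v\not\equiv0$. By the theorem of Hartman-Wintner \cite{HW} on zeros of solutions of $\Delta\psi=V\psi$,
$$\psi(z)={\rm Re}\big(c(z-x_0)^n\big)+o(|z-x_0|^n)\quad\mbox{for some }n\ge1,\ c\ne0.$$
Then $\partial_z^n\psi(x_0)\ne0$, so $n\ge d+1$. There are $2n$ short segments issuing from $x_0$ on which $\psi$ has alternating signs. Suppose that two of them lie in the same component of $\{\psi\ne0\}$, say a positive one. Then there is a Jordan curve through $x_0$ on which $\psi\ge0$ and which encloses points where $\psi<0$. This contradicts the maximum principle. So there are at least $2d+2$ components, which contradicts \eqref{nodal}.

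Thus $J$ is a homeomorphism of ${\mathcal S}$ onto a closed subset of $\R^{2d+1}$. Since ${\mathcal S}$ contains a cube of dimension $2d+1$, this subset has interior points, by invariance of domain. \hfill$\Box$

\section{Complete solutions without symmetry or uniqueness}
We prove the three parts of Theorem \ref{T4} in turn.

\subsection{Symmetry breaking just above $2\pi$.}
Let $0<\eta<\frac12$. Choose $m\in C_c^\infty(\R)$, with $m^+$ concentrated near $0$ and $m^-$ supported far from $0$, such that
$$\int_\R m^+dt=\int_\R m^-dt=1,\qquad\int_\R m(t)e^{-2|t|}dt>1-\eta.$$
Let ${\mathcal H}$ be the space of $v\in H^1(\R\times\T)$ with $(v(t),1)=0$ for a.e. $t$. It is a Hilbert space for the norm $|v|_{\mathcal H}^2=\int_\R(\|v_t\|^2+\|v_\theta\|^2)dt$. Put
$$\Phi(v)=\int_\R m(t)\ln\big(e^{2v(t)},1\big)\,dt.$$
We have $(e^{2v(t)},1)\ge1$. By the Moser-Trudinger inequality, $v\mapsto e^{2v}$ is smooth and compact from ${\mathcal H}$ to $L^s_{loc}$ for every $s<\infty$. Hence $\Phi$ is of class $C^2$ and weakly sequentially continuous. As $v\to0$,
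$$\Phi(v)=2\int_\R m\|v\|^2dt+o(|v|_{\mathcal H}^2),\qquad\Phi'(v)v=2\Phi(v)+o(|v|_{\mathcal H}^2).$$

Let $v$ maximize $\Phi$ on the ball $|v|_{\mathcal H}\le s$, where $s>0$ is small. The function $se^{-|t|}\cos\theta$ has norm $s$, and comparison with it gives $\Phi(v)\ge(1-\eta)s^2$. So $\Phi'(v)v\ge2(1-2\eta)s^2>0$. It follows that $|v|_{\mathcal H}=s$, and that
$$-\nu(v_{tt}+v_{\theta\theta})=m\,(\rho[v]-1)$$
with a Lagrange multiplier $\nu\ge1-2\eta$. By elliptic regularity $v$ is smooth. For large $|t|$ it is harmonic, and it tends to zero as $|t|\to\infty$.

Let $b(t)$ solve $-\nu b''=m$ and vanish near $-\infty$. Since $\int m\,dt=0$, $b$ is bounded. For $x=e^{t+i\theta}$, define
$$u(x)=b(t)+v(t,\theta),\qquad K(x)=\frac{m(t)}{\nu\,e^{2t}\,\ol{e^{2u}}(e^t)}.$$
Then $u$ is bounded, extends harmonically across the origin, and solves \eqref{eq}. It is not radial because $v\ne0$. The function $K$ is radial, smooth and compactly supported, and
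$$\int_{\R^2}K^+e^{2u}dx=\frac{2\pi}\nu\le\frac{2\pi}{1-2\eta}.$$
Taking $\eta$ small proves (i).

\subsection{A radial curvature $K\le0$ with a nonradial complete solution.}
We construct smooth radial functions $k_n\ge0$ with compact support in $B_n$, entire solutions $w_n$ of $\Delta w_n=k_ne^{2w_n}$, and closed annuli $\Sigma_n\subset B_{n+1}\setminus\ol B_n$ of width $\tau_n$, such that
\begin{equation}\label{ind}
k_{n+1}=k_n\ \mbox{ and }\ |w_{n+1}-w_n|\le2^{-n-2}\ \mbox{ in }\ol B_n,\qquad\tau_ne^{w_{n+1}}\ge1\ \mbox{ in }\Sigma_n.
\end{equation}
Start with $k_1=0$ and $w_1=x_1$. Suppose that $k_n$ and $w_n$ are given.

Near $\partial B_n$, the function $w_n$ is harmonic, hence analytic. By the Cauchy-Kovalevskaya theorem, there is a harmonic function $\psi$ near $\partial B_n$ with $\psi=0$ and $\partial_r\psi=e^{2w_n}$ on $\partial B_n$. Choose $\tau=\tau_n<\frac14$ so that $\psi$ is defined and positive for $n<|x|\le n+3\tau$. Let
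$$\Sigma_n=\{n+\tau\le|x|\le n+2\tau\},\qquad v=w_n+c\,\psi\chi_{\{|x|>n\}}\ \mbox{ in }B_{n+3\tau},$$
with $c>0$ so large that $\tau e^v\ge2$ in $\Sigma_n$. Let $\sigma$ be the arc length measure on $\partial B_n$. Then $\Delta v=e^{2v}(k_n+c\sigma)$. With $G=\frac1{2\pi}\ln|\cdot|$, we can therefore write
$$v=G*\big(e^{2v}(k_n+c\sigma)\big)+h,\qquad h\mbox{ harmonic in }B_{n+3\tau}.$$

For $0<\delta<\tau$, take $0\le\xi_\delta\in C_c^\infty(n,n+\delta)$ with integral $1$. Let $\widetilde h$ be a Taylor polynomial of $h$ at the origin, and set
$$k_{n+1}=k_n+c\,\xi_\delta(|x|),\qquad\widetilde v=G*(e^{2v}k_{n+1})+\widetilde h\quad\mbox{in }\R^2.$$
The single layer potential of the continuous density $e^{2v}$ on $\partial B_r$ depends continuously on $r$, locally uniformly in $\R^2$. So, for $\delta$ small and $\widetilde h$ of high degree, $|\widetilde v-v|\le\e:=2^{-n-3}$ in $\ol B_{n+2\tau}$. Since $\Delta\widetilde v=k_{n+1}e^{2v}$, the functions $\widetilde v-\e$ and $\widetilde v+\e$ are a subsolution and a supersolution in $\R^2$ for the curvature $-k_{n+1}$. Any solution $w_{n+1}$ between them satisfies \eqref{ind}.

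By \eqref{ind}, $-k_n$ converges to a smooth radial $K\le0$, and $w_n$ converges locally uniformly to a solution $u$ of \eqref{eq}. We have $|u-x_1|\le\frac14$ in $\ol B_1$, so $u$ is not radial. Moreover $u\ge w_{n+1}-1$ in $\Sigma_n$, so a path which crosses $\Sigma_n$ has length at least $1/e$ there. Hence $u$ is complete, and (ii) is proved.

\subsection{A continuum of complete solutions with infinite total curvature.}
Let $K=-\jx^{-4}\chi_{\{x_1<1\}}$. It satisfies $\Hone$ with $\alpha_1(K)=1$. For $a>0$, the function $u_{1/2}+a(x_1-1)^+$ is a subsolution, and it is bounded below.

Take a smooth function $\zeta(s)\ge s^+$ which equals $s^+$ for $|s|\ge1$, and a smooth function $w_0$ which equals $\ln|x|$ for $|x|\ge1$. Put $W=a\zeta(x_1)+2w_0+C_0$. Then $\Delta W$ is bounded and vanishes for $x_1\ge1$. For $x_1<1$ we have $|K|e^{2W}\ge ce^{2C_0}$, with $c>0$ independent of $C_0$. So for large $C_0$, $W$ is a supersolution lying above the subsolution.

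For each $a>0$ we thus obtain a complete solution equal to $ax_1^++O(\ln\jx)$. These solutions are distinct. Their circular means grow linearly, so their total curvature is infinite. This proves (iii). \hfill$\Box$

\end{document}
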